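\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ene}{\mathcal E}
\newcommand{\Reff}{\mathrm{Reff}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cT}{\mathcal T}

\title{Network Design for Effective Resistances between Many Terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study survivable network design with effective resistance requirements. Given an undirected graph and $k$ pairs of vertices, the task is to select as few edges as possible so that each pair has effective resistance below its own threshold. Chan, Lau, Schild, Wong and Zhou gave a constant factor approximation for one pair and asked whether this is possible for many pairs.

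We show that the best achievable factor is unbounded, but at most polylogarithmic in $k$. A rounding algorithm uses $O(1)$ times the optimal number of edges and meets every requirement within a factor of $O(\log^2 k)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial time algorithm makes both factors constant. When the requirement is a spectral lower bound on the Schur complement onto $k$ terminals, we obtain the factor $O(\log k)$ and a nearly matching hardness of $\Omega(\log k/\log\log k)$. Finally, the single-pair problem with arbitrary costs and resistances is NP-hard to approximate within any constant, which answers a second question of the same authors.
\end{abstract}

\section{Introduction}

In survivable network design, many pairs of vertices ask for edge-disjoint paths, and one cheap subgraph has to serve them all. The difficulty lies in sharing edges among the pairs, and Jain's $2$-approximation~\cite{Jai01} shows that it can be overcome at a constant loss. Chan, Lau, Schild, Wong and Zhou~\cite{CLSWZ} proposed to measure connectivity by effective resistance, which is sensitive to both the number and the length of the paths. They obtained a constant factor approximation for a single pair, and left open whether there is one for the following general problem.

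\begin{definition}[The effective resistance network design problem]\label{d:pairs}
We are given an undirected graph $G=(V,E)$ with unit costs and unit resistances, pairs $(s_1,t_1),\dots,(s_k,t_k)$, and requirements $R_1,\dots,R_k>0$. Let $\opt$ be the least number of edges in a subgraph $H$ with $\Reff_H(s_i,t_i)\le R_i$ for all $i$. For $\alpha,\beta\ge1$, an $(\alpha,\beta)$-approximation algorithm returns, on every feasible instance, a subgraph $H$ with at most $\alpha\cdot\opt$ edges and $\Reff_H(s_i,t_i)\le\beta R_i$ for all $i$.
\end{definition}

For one pair there is a $(2,4)$-approximation~\cite{CLSWZ}, so treating the pairs separately gives a $(2k,4)$-approximation. The spectral rounding of Lau and Zhou~\cite{LZ22} treats all pairs together, but uses $O(|V|)$ additional edges. It gives no useful ratio when the optimal network is a small part of $G$, which is the typical situation in Steiner problems. To our knowledge, neither a polylogarithmic guarantee nor a super-constant lower bound was known.

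\subsection{Main Results}

Our first result answers the question of~\cite{CLSWZ} in the negative, even if the requirements may be violated by any constant factor.

\begin{theorem}\label{t:hard}
For all $\alpha,\beta\ge1$ there is a constant $k$ such that effective resistance network design with $k$ pairs has no polynomial time $(\alpha,\beta)$-approximation algorithm, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

The necessary loss is nevertheless small, and it does not depend on the size of the graph. Throughout, $k\ge2$ and logarithms are in base two.

\begin{theorem}\label{t:main}
For every $1\le\alpha\le\log k$, effective resistance network design has a deterministic polynomial time $(O(\alpha),O(\alpha^{-1}\log^2k))$-approximation algorithm. If the pairs form a connected graph on their endpoints, there is an $(O(1),O(\log k))$-approximation algorithm.
\end{theorem}

The connected case includes pairs with a common source, and bounds on the resistance diameter of a set of terminals. In this case the algorithm controls the whole Schur complement $\SC_H$ of the network onto the terminals (Section~\ref{ss:electric}), and thus the energy needed to route any demand among them.

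\begin{definition}[The Steiner spectral network design problem]
We are given $G=(V,E)$, a set $T$ of at most $k$ terminals, and the Laplacian $Q$ of a connected weighted graph on $T$. Let $\opt$ be the least number of edges in a subgraph $H$ with $\SC_H\succeq Q$. An $(\alpha,\beta)$-approximation has at most $\alpha\cdot\opt$ edges and satisfies $\SC_H\succeq Q/\beta$.
\end{definition}

We determine the approximability of this problem up to a factor of $O(\log\log k)$.

\begin{theorem}\label{t:spectral}
Steiner spectral network design has a deterministic polynomial time $(O(1),O(\log k))$-approximation algorithm. There is a constant $c>0$ such that, for every sufficiently large fixed $k$, it has no polynomial time $(\alpha,\beta)$-approximation algorithm with $\alpha\beta\le c\log k/\log\log k$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\subsection{Other Results}

Taking parallel copies of the output of Theorem~\ref{t:main} removes the violation of the requirements.

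\begin{corollary}
If edges may be bought repeatedly, all $k$ requirements can be met exactly, in polynomial time, with $O(\log^2k)\cdot\opt$ edges.
\end{corollary}

In the weighted problem of~\cite{CLSWZ}, each edge has a non-negative cost and a non-negative resistance, and one minimizes $\Reff_H(s,t)$ for a single pair under a cost budget. That paper proves hardness of $2-\eps$ under the small-set expansion conjecture and asks whether there is a constant factor approximation. We rule this out.

\begin{theorem}\label{t:weighted}
The weighted $s$-$t$ effective resistance network design problem is NP-hard to approximate within any constant factor, even if the budget may be exceeded by any constant factor.
\end{theorem}

\subsection{Related Work}

The closest algorithmic work is~\cite{CLSWZ} and~\cite{LZ22}. From the former we take the convex relaxation and the idea of rounding whole paths. The latter builds on experimental design~\cite{ALSW} and rounds individual edges. In our setting it meets spectral requirements exactly with $(1+O(\eps))\opt+O(|V|/\eps)$ edges. Our rounding uses the solution of the Kadison--Singer problem~\cite{MSS15,KLS20}, in the polynomial time form given in a recent preprint of Ezeunala and Jiang~\cite{EJ26}.

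Durfee, Gao, Goranci and Peng~\cite{DGGP19} work with the representation of a Schur complement by random walks between terminals. We need a representation by much shorter paths. The inequality we prove for it is in the spirit of the localization theorem of Schild, Rao and Srivastava~\cite{SRS18}, and its logarithm corresponds to the factor $\sqrt{\log k}$ in the Lipschitz extension theorem of Johnson and Lindenstrauss~\cite{JL84}. Makarychev and Makarychev~\cite{MM10} related Lipschitz extension to cut and flow sparsifiers. Spanners were used to bound leverage scores in~\cite{KP12,Kou14}.

For capacitated network design with one pair, Chakrabarty, Chekuri, Khanna and Korula~\cite{CCKK} gave a reduction from label cover in directed graphs, and Chakrabarty, Krishnaswamy, Li and Narayanan~\cite{CKLN13} handled undirected graphs by recursion. Theorem~\ref{t:weighted} adapts their approach to electrical networks.

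\subsection{Techniques}

The algorithm has three ingredients. The first is an exact decomposition of the Schur complement of a fractional solution into paths between terminals, with quadratic congestion $O(\log k)$. The paths come from explicit flows, one for each pair of harmonic measures. This removes the non-terminals from the problem.

A path can be rounded safely only if its ends are already at resistance comparable to its length. The second ingredient provides this. Any Steiner tree can be enlarged by a constant factor so that the effective resistance between any two terminals is at most a constant times their distance in $G$. The analogous statement for shortest path spanners is false, by graphs of high girth. The proof combines a determinant argument, as in optimal design, with an accounting across scales inspired by the analysis of light spanners~\cite{CW16}.

The third ingredient is discrepancy rounding. Each path is represented by a vector that records both its ends and its edges. One spectral bound then preserves the Schur complement and limits the overlap of the chosen paths.

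The hardness results rest on the fact that Lipschitz maps extend with constant loss on trees, but not on general graphs. We lift a fixed graph on which extension fails along an instance of unique games. In the {\sc Yes}-case a cheap subgraph imitates the fixed graph, while in the {\sc No}-case every cheap subgraph is essentially a forest. The known non-extendable examples have demands spread over many terminals. A Cantor-type construction turns them into examples in which every commodity has one source and one sink.

\subsection{Organization}

Section~\ref{s:prelim} fixes notation. The algorithms are in Section~\ref{s:alg} and the lower bounds are in Section~\ref{s:hard}. These two sections can be read independently.

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs and Flows}

Graphs may have parallel edges; subdividing every edge removes them and doubles all costs and resistances. We identify a subgraph with its edge set and with its indicator vector. For $x\in\R_{\ge0}^E$ we write $x(B)=\sum_{e\in B}x_e$ and $|x|=x(E)$, and $x|_B$ is $x$ with the entries outside $B$ set to zero. The distance in $G$ is $d(\cdot,\cdot)$, and the distance in another graph $X$ is $d_X(\cdot,\cdot)$. Norms are Euclidean for vectors and spectral for matrices.

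Orient the edges arbitrarily. For $\varphi:V\to\R^n$ and $e=uv$, let $\nabla\varphi(e)=\varphi(v)-\varphi(u)$. A flow is a function $f:E\to\R$, and $\partial f(v)$ is its net inflow at $v$, so that
\begin{equation}\label{e:parts}
\sum_e f(e)\nabla\varphi(e)=\sum_v\partial f(v)\varphi(v).
\end{equation}
For a path $P$ from $a$ to $b$, let $\ell_P$ be its length, $\chi_P\in\{0,\pm1\}^E$ the unit flow along it, and $b_P=\mathbf 1_b-\mathbf 1_a$.

\subsection{Schur Complements and Effective Resistance}\label{ss:electric}

The energy of $\varphi:V\to\R^n$ under conductances $x$ is $\ene_x(\varphi)=\sum_ex_e\|\nabla\varphi(e)\|^2$. For $n=1$ it is the quadratic form of the Laplacian $L_x$. For $T\subseteq V$ and $\varphi:T\to\R^n$, let $\ene^T_x(\varphi)$ be the least energy of an extension of $\varphi$ to $V$. It is attained by an extension that is harmonic outside $T$. For $n=1$ it is the quadratic form of a Laplacian on $T$, the Schur complement $\SC_x$, which is monotone and concave in $x$. We use the following standard facts.

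\begin{fact}
Effective resistance satisfies the triangle inequality, does not increase when edges are added, and satisfies $\Reff_H\le d_H$. Moreover,
\[
\frac1{\Reff_x(s,t)}=\min_{\varphi(s)-\varphi(t)=1}\ene_x(\varphi),
\qquad
\Reff_x(s,t)=\min_{f\text{ a unit $s$-$t$ flow}}\ \sum_e\frac{f(e)^2}{x_e}.
\]
If $s,t\in T$ are connected, then $\Reff_x(s,t)=(\mathbf 1_s-\mathbf 1_t)^\top\SC_x^\dagger(\mathbf 1_s-\mathbf 1_t)$.
\end{fact}

\subsection{Matrix Discrepancy}

\begin{fact}[{\cite[Theorem 1.1]{EJ26}}]\label{f:KS}
Given rational symmetric matrices $M_i$ of rank at most one, a deterministic polynomial time algorithm finds signs $\sigma_i$ with $\|\sum_i\sigma_iM_i\|\le13\|\sum_iM_i^2\|^{1/2}$.
\end{fact}

Such signs exist by~\cite{KLS20}, so only our running time depends on~\cite{EJ26}. All real quantities below can be computed to polynomially many bits. This affects only the constants, and we suppress it.

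\section{Convex Programming Algorithm}\label{s:alg}

We state the relaxation and the rounding theorem in Section~\ref{ss:convex}, and prove the theorem in Sections~\ref{ss:paths}--\ref{ss:round}. Section~\ref{ss:forest} reduces arbitrary pairs to the connected case.

\subsection{Convex Programming Relaxation}\label{ss:convex}

The relaxation is
\begin{equation}\label{e:CP}
\min\big\{\,|x| \ :\ x\in[0,1]^E,\ \Reff_x(s_i,t_i)\le R_i\text{ for all }i\,\big\}.\tag{CP}
\end{equation}
For the spectral problem the constraint is $\SC_x\succeq Q$. Both programs are convex and can be solved by the ellipsoid method. A second lower bound on $\opt$ is the size of a minimum Steiner forest for the pairs, or of a minimum Steiner tree on $T$. We can find such a forest or tree $F$ with $|F|\le2\,\opt$~\cite{AKR95,GW95}.

\begin{theorem}[Steiner Spectral Rounding]\label{t:round}
Given $x\in[0,1]^E$, a set $T$ of $k$ terminals and a tree $F$ containing $T$, we can find in polynomial time a subgraph $H$ with $O(|x|+|F|)$ edges such that
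\[
\SC_H\succeq\frac{\SC_x}{64\log k}
\qquad\text{and}\qquad
\Reff_H(a,b)\le282\,d(a,b)\quad\text{for all }a,b\in T.
\]
\end{theorem}

This immediately gives the algorithm in Theorem~\ref{t:spectral} and the connected case of Theorem~\ref{t:main}.

\subsection{Path Decomposition of the Schur Complement}\label{ss:paths}

\begin{lemma}[Path Decomposition]\label{l:paths}
Given $x\ge0$ and a set $T$ of $k$ terminals, we can find in polynomial time paths $P$ between terminals and weights $\kappa_P>0$ such that $\SC_x=\sum_P\kappa_Pb_Pb_P^\top$ and
\[
\sum_P\kappa_P\Big(\sum_{e\in P}|z_e|\Big)^2\le16\log k\cdot\sum_ex_ez_e^2\qquad\text{for all }z\in\R^E.
\]
\end{lemma}

\begin{proof}
Discard the components of the support of $x$ that have no terminal. For $a\in T$, let $\psi_a$ be the harmonic extension of $\mathbf 1_a\in\R^T$. Then $\psi_a\ge0$ and $\sum_a\psi_a=1$. The weight of the edge $ab$ in $\SC_x$ is $w_{ab}=-\psi_a^\top L_x\psi_b=-(L_x\psi_b)(a)$.

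For each pair $\{a,b\}$ of terminals, in an arbitrary order, let $f_{ab}$ send
\[
x_e\big(\psi_a(u)\psi_b(v)-\psi_a(v)\psi_b(u)\big)
\]
units from $u$ to $v$ along each edge $e=uv$. Its net outflow at $u$ is $\psi_b(u)(L_x\psi_a)(u)-\psi_a(u)(L_x\psi_b)(u)$. This vanishes for $u\notin\{a,b\}$ and equals $w_{ab}$ at $a$. So $f_{ab}$ is an $a$-$b$ flow of value $w_{ab}$.

Put $p=1/(2\log k)$, and let $g_{ab}=\psi_b^p/(\psi_a^p+\psi_b^p)$ where the denominator is positive. Suppose $f_{ab}$ sends positive flow from $u$ to $v$ along $e$, that is, $A:=\psi_a(u)\psi_b(v)>B:=\psi_a(v)\psi_b(u)$. Then $g_{ab}$ is defined at both ends, and by concavity of $y\mapsto y^p$,
\[
\Delta_{ab}(e):=g_{ab}(v)-g_{ab}(u)
=\frac{A^p-B^p}{(\psi_a(u)^p+\psi_b(u)^p)(\psi_a(v)^p+\psi_b(v)^p)}
\ge\frac p4A^{p-1}(A-B)>0.
\]
Hence $f_{ab}$ is acyclic, and it decomposes into at most $|E|$ paths from $a$ to $b$ whose weights $\kappa_P$ sum to $w_{ab}$. This gives the identity for $\SC_x$.

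Along each such path the increments $\Delta_{ab}$ sum to $g_{ab}(b)-g_{ab}(a)=1$. By Cauchy--Schwarz, $(\sum_{e\in P}|z_e|)^2\le\sum_{e\in P}z_e^2/\Delta_{ab}(e)$. After summing over all paths, the coefficient of $z_e^2$ for $e=uv$ is
\[
\sum_{\{a,b\}:\,f_{ab}(e)\ne0}\frac{|f_{ab}(e)|}{\Delta_{ab}(e)}
\le\frac{4x_e}p\sum_{a,b\in T}\big(\psi_a(u)\psi_b(v)\big)^{1-p}
\le\frac{4x_e}p\,k^{2p}=16x_e\log k,
\]
where we used H\"older's inequality $\sum_a\psi_a^{1-p}\le k^p$.
\end{proof}

\subsection{Light Resistance Spanners}\label{ss:spanner}

\begin{lemma}[Light Resistance Spanner]\label{l:spanner}
Given a tree $F$ containing $T$, we can find in polynomial time a connected subgraph $S\supseteq F$ with $O(|F|)$ edges such that $\Reff_S(a,b)\le282\,d(a,b)$ for all $a,b\in T$.
\end{lemma}

Let $N_0=T$, and let $N_j$ be a maximal subset of $N_{j-1}$ with pairwise distances at least $2^j$. To \emph{repair} a pair is to add to $S$ a shortest path of $G$ between its two vertices.

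\begin{framed}
\noindent{\bf Resistance Spanner Algorithm}

\smallskip\noindent
Start with $S=F$. For $j=0,\dots,\lceil\log|V|\rceil$, run the following stage with $r=2^j$. A pair $a,b\in N_j$ is \emph{violated} if $d(a,b)\le5r$ and $\Reff_S(a,b)>47r$.
\begin{enumerate}
\item Let $\Gamma_j$ be the graph, without isolated vertices, formed by the violated pairs. Repair every pair in a spanning forest of $\Gamma_j$.
\item While some pair is violated, repair it.
\end{enumerate}
\end{framed}

Let $n_j$ be the number of vertices of $\Gamma_j$.

\begin{lemma}\label{l:repairs}
Stage $j$ makes at most $2n_j$ repairs.
\end{lemma}

\begin{proof}
Every pair repaired in this stage is an edge of $\Gamma_j$. Fix a component $C$ of $\Gamma_j$. On the vectors $z\in\R^C$ with sum zero, consider the quadratic form $z^\top\SC_S^\dagger z/r+\|z\|^2$. Let $D$ be its determinant in the basis of vectors $\mathbf 1_a-\mathbf 1_b$, where $ab$ runs over the chosen spanning tree of $C$.

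We always have $D\ge1$, because $\|z\|^2$ alone has a positive definite integer matrix in this basis. After Step~1 the diagonal entries are at most $5+2$, so $D\le7^{|C|-1}$ by Hadamard's inequality. Adding edges decreases the form in the semidefinite order. A repair of a pair $a,b\in C$ in Step~2 lowers its value on $\mathbf 1_a-\mathbf 1_b$ from more than $49$ to at most $7$, and so divides $D$ by at least $7$. Thus each of the two steps repairs at most $|C|-1$ pairs in $C$.
\end{proof}

\begin{lemma}\label{l:scales}
$\sum_j2^jn_j=O(|F|)$.
\end{lemma}

\begin{proof}
It suffices to sum over one residue class of $j$ modulo $7$. View graphs as continuous spaces whose edges are intervals. We maintain a finite metric tree $\cT$ and a $1$-Lipschitz map $\pi:\cT\to S$. The invariant is that, at the start of each stage of the class, every terminal is within $S$-distance $r/10$ of $\pi(\cT)$. Initially $\cT=F$. We show that stage $j$ lets us shorten $\cT$ by $rn_j/600$, which proves the lemma. Assume $n_j>0$.

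{\bf Trimming:} Root $\cT$, and keep only the root and the points that have a descendant at distance at least $r/10$. If the trimmed tree has $\lambda$ leaves other than the root, this saves length at least $\lambda r/10$. Every removed point is within $r/10$ of a remaining one. So each vertex $a$ of $\Gamma_j$ has a point $y_a$ in the trimmed tree with $d_S(a,\pi(y_a))\le r/5$. These points are more than $r/2$ apart in $\cT$, because $N_j$ is $r$-separated. Let $a'$ be a neighbor of $a$ in the spanning forest of $\Gamma_j$. At the start of the stage $d_S(a,a')\ge\Reff_S(a,a')>47r$, so $y_a$ and $y_{a'}$ are more than $46r$ apart in $\cT$.

The root, leaves and branch points cut the trimmed tree into at most $2\lambda$ segments. Call $a$ \emph{interior} if $y_a$ is more than $7r$ from both ends of its segment. At most $60\lambda$ vertices are not interior, so trimming has saved $r/600$ for each of them.

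{\bf Exchanging:} For interior $a$, let $I_a$ be the closed interval of radius $7r$ around $y_a$. It meets at most $56$ other such intervals. The point $y_{a'}$ lies in at most $29$ of them, and not in $I_a$. These conflicts form a digraph of out-degree at most $85$, which is $171$-colorable. So there is a set $U$, containing at least $1/171$ of the interior vertices, whose intervals are disjoint and contain no $y_{a'}$ with $a\in U$.

For each $a\in U$ in turn, join $y_a$ to $y_{a'}$ by a new edge of length $6r$. The map $\pi$ extends to this edge, since $d_S(a,a')\le5r$ after the stage. The interval $I_a$ contained no branch point and does not contain $y_{a'}$, so the new cycle runs through one entire half of it. Delete the interior of that half, which has length $7r$. We obtain a tree that is shorter by $r$.

The total saving is at least $rn_j/600$. Every terminal is now within $r/5+7r$ of $\pi(\cT)$, which is less than $2^7r/10$. So the invariant holds at stage $j+7$.
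\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:spanner}]
A repair in stage $j$ adds at most $5\cdot2^j$ edges, so the last two lemmas bound $|S|$. For $a\in T$, let $a_0=a$ and choose $a_{i+1}\in N_{i+1}$ with $d(a_i,a_{i+1})<2^{i+1}$. Stage $i$ ensures $\Reff_S(a_i,a_{i+1})\le47\cdot2^i$. Given distinct $a,b\in T$, take the least $j$ with $d(a,b)\le2^j$. Then $d(a_j,b_j)\le5\cdot2^j$, so $\Reff_S(a_j,b_j)\le47\cdot2^j$. By the triangle inequality, $\Reff_S(a,b)\le3\cdot47\cdot2^j\le282\,d(a,b)$.
\end{proof}

\subsection{Path-Rounding Algorithm}\label{ss:round}

The next lemma follows from Fact~\ref{f:KS} by the usual bit-by-bit rounding~\cite{LSV86}.

\begin{lemma}\label{l:bits}
Let $\rho\ge1$, let $v_i$ be vectors with $\|v_i\|^2\le\rho$, and let $y,c\ge0$ with $\sum_iy_iv_iv_i^\top\preceq2I$. We can find in polynomial time $\hat y\ge0$, with every nonzero entry $\Omega(1/\rho)$, such that $\langle c,\hat y\rangle\le\langle c,y\rangle$ and $\|\sum_i(\hat y_i-y_i)v_iv_i^\top\|\le1/2$.
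\end{lemma}

\begin{proof}
Round $y$ down to multiples of $2^{-J}$, with $J$ large enough that the matrix changes by at most $1/4$. For $j=J,J-1,\dots,j_0+1$, apply Fact~\ref{f:KS} to the matrices $M_i=2^{-j}v_iv_i^\top$ for which the current $y_i$ is an odd multiple of $2^{-j}$, and add $\sigma_i2^{-j}$ to these entries. After negating all signs if necessary, the cost does not increase. All entries are now non-negative multiples of $2^{1-j}$. As long as the current matrix is at most $3I$, we have $\sum_iM_i^2\preceq3\rho2^{-j}I$, so the step changes it by at most $13(3\rho2^{-j})^{1/2}$. These changes sum to at most $1/4$ for a suitable $j_0$ with $2^{j_0}=O(\rho)$.
\end{proof}

\begin{framed}
\noindent{\bf Spectral Path Rounding Algorithm}
\begin{enumerate}
\item Compute the paths and weights of Lemma~\ref{l:paths} and the spanner $S$ of Lemma~\ref{l:spanner}.
\item Let $A=\SC_x/(16\log k)$ and $N=A+\SC_S$. For each path put
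\[
y_P=\frac{\kappa_P\ell_P}{16\log k},\qquad v_P=\ell_P^{-1/2}\big(N^{\dagger/2}b_P,\ \chi_P\big)\in\R^T\times\R^E.
\]
\item Apply Lemma~\ref{l:bits} with costs $c_P=\ell_P$ to obtain $\hat y$.
\item Return the union $H$ of $S$ and all paths $P$ with $\hat y_P>0$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{t:round}]
We first check the hypotheses of Lemma~\ref{l:bits}. Both $N$ and $\SC_S$ have range $\mathbf 1^\perp$, so $b_P^\top N^\dagger b_P\le b_P^\top\SC_S^\dagger b_P\le282\ell_P$. Hence $\|v_P\|^2\le283$. By Lemma~\ref{l:paths}, the two diagonal blocks of $\sum_Py_Pv_Pv_P^\top$ are
\[
N^{\dagger/2}AN^{\dagger/2}\preceq I
\qquad\text{and}\qquad
\sum_P\frac{\kappa_P\chi_P\chi_P^\top}{16\log k}\preceq\mathrm{diag}(x)\preceq I.
\]
The matrix is positive semidefinite, so it is at most $2I$.

Lemma~\ref{l:paths} with $z=\mathbf 1$ gives $\sum_Py_P\ell_P\le|x|$. The nonzero $\hat y_P$ are $\Omega(1)$, so the chosen paths have $O(|x|)$ edges in total.

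Let $\hat A=\sum_P\hat y_Pb_Pb_P^\top/\ell_P$. The error bound on the two blocks gives
\[
\hat A\succeq A-\tfrac12N=\tfrac12(A-\SC_S)
\qquad\text{and}\qquad
\sum_P\hat y_P\chi_P\chi_P^\top/\ell_P\preceq\tfrac32I.
\]
For $\varphi\in\R^V$, let $z$ equal $\nabla\varphi$ on $H$ and zero elsewhere. Every chosen path has $\langle b_P,\varphi|_T\rangle=\langle\chi_P,z\rangle$. So the form $\hat A$ on $\varphi|_T$ is at most $\frac32\|z\|^2=\frac32\ene_H(\varphi)$, which means $\hat A\preceq\frac32\SC_H$. Therefore $A\preceq3\SC_H+\SC_S\preceq4\SC_H$. The resistance bound holds because $H\supseteq S$.
\end{proof}

\subsection{Arbitrary Pairs}\label{ss:forest}

In general it is too expensive to connect all terminals. We divide the pairs into groups, and give each group a tree and a part of the fractional solution.

\begin{lemma}[Clustering]\label{l:cluster}
Given $x\in[0,1]^E$ and a Steiner forest $F$ for $k$ pairs, we can partition the pairs in polynomial time into groups, with trees $F_j$ and edge sets $E_j$, such that $\sum_j(|F_j|+x(E_j))=O(|F|+|x|\log k)$, and every pair $(s,t)$ of group $j$ lies in $F_j$ and satisfies
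\[
\frac1{\Reff_x(s,t)}\le\frac2{\Reff_{x|_{E_j}}(s,t)}+\frac4{d(s,t)}.
\]
\end{lemma}

\begin{proof}
We may assume that each component $C$ of $F$ contains a pair of distinct terminals, so there are at most $k$ components. Choose a vertex $v_C$ in each. Let $B(C,r)$ be the set of edges with an end at distance less than $r$ from $v_C$. Let $r_C$ be the least power of two with $r_C\ge2|C|$ and $x(B(C,r_C))\le r_C$.

Join $C$ and $C'$ by an auxiliary edge of length $d(v_C,v_{C'})$ if this is at most $2\min(r_C,r_{C'})$. The groups are the components of the auxiliary graph. Add to $F$ the shortest paths corresponding to a minimum spanning forest of that graph, and let $F_j$ be a spanning tree of the components and paths of group $j$. Let $E_j$ be the union of the balls $B(C,r_C)$ in the group.

{\bf Resistance:} Let $s,t\in C$ and $r=r_C$. Take $\varphi:V\to[0,1]$ of least energy under $x|_{E_j}$ with $\varphi(s)=1$ and $\varphi(t)=0$. Let $\eta(v)$ be $2-2d(v_C,v)/r$, truncated to $[0,1]$. Then $\eta(s)=\eta(t)=1$. The gradient of $\eta\varphi$ vanishes outside $B(C,r)$, and has absolute value at most $|\nabla\varphi|+2/r$ inside. So $\ene_x(\eta\varphi)\le2\ene_{x|_{E_j}}(\varphi)+8/r$, and the inequality follows from $r\ge2d(s,t)$.

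{\bf Volume:} Two balls of the same radius $r$ in different groups are disjoint. So the balls of radius $r$ contribute at most $\min(|x|,kr)$ to $\sum_jx(E_j)$. Over the powers of two $r<2|x|$ this sums to $O(|x|\log k)$. If $r_C\ge2|x|$, then $r_C<4|C|$ by minimality, so these balls contribute $O(|F|)$.

{\bf Trees:} The spanning forest edges of length at most $2$ cost $O(|F|)$. For a power of two $r\ge2$, consider the clusters formed by the auxiliary edges of length at most $r$. By Kruskal's algorithm, the chosen edges with length in $(r,2r]$ form a forest on these clusters, so there are fewer of them than clusters they touch. Each touched cluster has a representative $C$ with $r_C\ge r$. The vertices $v_C$ of the representatives are more than $r$ apart, since otherwise their clusters would coincide. Hence the balls $B(C,r/2)$ are disjoint.

By minimality of $r_C$, each representative has $r<4|C|$ or $x(B(C,r/2))>r/2$. Charge $2r$ to each representative. Over all $r$, those of the first kind pay $O(|F|)$. Those of the second kind exist only for $r<2|x|$, and there are at most $\min(k,2|x|/r)$ of them. They pay $O(|x|\log k)$ in total.
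\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $x^*$ solve \eqref{e:CP}, and apply Lemma~\ref{l:cluster} to $x=\alpha x^*/\log k$. Apply Theorem~\ref{t:round} to each $x|_{E_j}$, with the tree $F_j$ and the at most $2k$ terminals of group $j$. The union $H$ of the outputs has $O(|F|+|x|\log k)=O(\alpha)\cdot\opt$ edges. For a pair $(s_i,t_i)$ in group $j$,
\[
\Reff_H(s_i,t_i)\le O(\log k)\min\big\{\Reff_{x|_{E_j}}(s_i,t_i),\,d(s_i,t_i)\big\}\le O(\log k)\,\Reff_x(s_i,t_i)\le O\Big(\frac{\log^2k}\alpha\Big)R_i.\qedhere
\]
\end{proof}

\section{Hardness Results}\label{s:hard}

Section~\ref{ss:overview} derives Theorem~\ref{t:hard} and the lower bound in Theorem~\ref{t:spectral} from two propositions, which are proved in Sections~\ref{ss:gadget} and~\ref{ss:lift}. Section~\ref{ss:weighted} treats the weighted problem.

\subsection{Unique Games, Lipschitz Extension and Proof Overview}\label{ss:overview}

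A unique game has a bipartite multigraph of variables and constraints, without isolated variables. Each constraint is a bijection between the labels $[q]$ of its two variables. The value of the game is the largest fraction of constraints satisfied by a labeling. We use the following consequence of the 2-to-2 games theorem, and no conjecture.

\begin{fact}[\cite{KMS23}]\label{f:UG}
For every $\delta>0$ there are a constant $q$ and a polynomial time reduction from SAT to unique games with $q$ labels, which maps satisfiable formulas to games of value at least $1/3$ and unsatisfiable formulas to games of value at most $\delta$.
\end{fact}

\begin{fact}[\cite{Mat90}]\label{f:tree}
There is an absolute constant $C_0$ such that every $1$-Lipschitz map from a subset of a tree metric to $\R^n$ has a $C_0$-Lipschitz extension to the tree.
\end{fact}

\begin{fact}[{\cite{JL84}, in the form given in \cite[Section 5 and Appendix C]{MM10}}]\label{f:JL}
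For all large $k$ there are a metric space, a subset $T$ of at most $k$ points, and a $1$-Lipschitz map $\varphi:T\to\R^n$, such that every extension of $\varphi$ to the whole space has Lipschitz constant $\Omega(\sqrt{\log k/\log\log k})$.
\end{fact}

By compactness, the space in Fact~\ref{f:JL} may be taken finite. A \emph{template} is a connected simple graph $X$ with $m$ edges, an independent set $T$ of terminals, and a map $\varphi:T\to\R^n$ that is $1$-Lipschitz for $d_X$.

\begin{proposition}\label{p:template}
\begin{enumerate}
\item[(a)] For all large $k$ there is a template with $|T|\le k$ and $\ene_X^T(\varphi)=\Omega(m\log k/\log\log k)$.
\item[(b)] For every $\Gamma$ there is a template, with a pair $s_i,t_i\in T$ for each coordinate $i$, such that
\[
\sum_i\frac{(\varphi_i(t_i)-\varphi_i(s_i))^2}{\Reff_X(s_i,t_i)}\ge\Gamma m.
\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:lift}
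Fix a template and $\alpha\ge1$. A randomized polynomial time algorithm maps a formula to an integer $M$ and a graph $G$ containing $T$, such that the following holds with probability at least $0.9$. Here $C_1$ is an absolute constant.
\begin{itemize}
\item {\sc Yes}: If the formula is satisfiable, some $H\subseteq G$ with $|H|\le2mM$ has $\SC_H\succeq\frac M{32}\SC_X$.
\item {\sc No}: Otherwise, every $H\subseteq G$ with $|H|\le2\alpha mM$ has $\ene_H^T(\varphi)\le C_1\alpha mM$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:hard} and of the lower bound in Theorem~\ref{t:spectral}]
Take the template in (b) with $\Gamma>32C_1\alpha\beta$, and set $R_i=32\,\Reff_X(s_i,t_i)/M$ in $G$. In the {\sc Yes}-case $\opt\le2mM$, so an $(\alpha,\beta)$-approximation returns $H$ with $|H|\le2\alpha mM$ and $\Reff_H(s_i,t_i)\le\beta R_i$ for all $i$. Any such $H$ has
\[
\ene_H^T(\varphi)\ge\sum_i\frac{(\varphi_i(t_i)-\varphi_i(s_i))^2}{\beta R_i}\ge\frac{\Gamma mM}{32\beta}>C_1\alpha mM,
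\]
so none exists in the {\sc No}-case. Checking the output therefore decides SAT with bounded error. For the spectral problem, use the template in (a) and $Q=\frac M{32}\SC_X$. Then $\SC_H\succeq Q/\beta$ implies $\ene^T_H(\varphi)\ge M\ene_X^T(\varphi)/(32\beta)$, and the same argument applies.
\end{proof}

\subsection{From Lipschitz Extension to Source-Sink Pairs}\label{ss:gadget}

We prove Proposition~\ref{p:template} through the following dual objects.

\begin{definition}
A \emph{flow system} consists of a graph with edge lengths $\ell_e>0$, terminals $T$, a map $\varphi:T\to\R^n$ that is $1$-Lipschitz for the path metric, and flows $f=(f_1,\dots,f_n)$ conserved outside $T$. Its \emph{ratio} is $\val/\wt$, where
\[
\val=\sum_i\sum_{p\in T}\partial f_i(p)\varphi_i(p),\qquad \wt=\sum_e\ell_e\|f(e)\|.
\]
It is \emph{diagonal} if $\sum_p\partial f_i(p)\varphi(p)=v_i\mathbf e_i$ with $v_i>0$ for every $i$, where $\mathbf e_i$ is the $i$-th unit vector. A flow is \emph{simple} if its net inflow is nonzero at exactly two vertices.
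\end{definition}

\begin{lemma}\label{l:discrete}
A flow system of ratio $\rho>0$ yields a template with the same terminals and $\ene_X^T(\varphi)\ge\rho^2m/4$. If all its flows are simple, then the sum in Proposition~\ref{p:template}(b) is also at least $\rho^2m/4$.
\end{lemma}

\begin{proof}
Make the graph connected by adding very long edges without flow. Scale $\ell$ and $\varphi$ together so that all $\ell_e\ge2$, and then scale $f$ so that $\sum_e\ell_e\le\wt/3$. Replace each edge $e$ by $\lfloor\|f(e)\|\rfloor+1$ internally disjoint paths with $\lceil\ell_e\rceil$ edges, and split $f(e)$ equally among them. This gives a template with $m\le2\,\wt$, in which $\|f(e)\|\le1$ on all edges and $\val\ge\rho m/2$.

By \eqref{e:parts}, every extension $\psi$ of $\varphi$ satisfies $\val=\sum_e\langle f(e),\nabla\psi(e)\rangle\le(m\,\ene_X(\psi))^{1/2}$. This is the first claim. If each $f_i$ is an $s_i$-$t_i$ flow of value $\lambda_i$, then $\sum_i\lambda_i^2\,\Reff_X(s_i,t_i)\le\sum_e\|f(e)\|^2\le m$ and $\val=\sum_i\lambda_i(\varphi_i(t_i)-\varphi_i(s_i))$. The second claim follows by Cauchy--Schwarz.
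\end{proof}

A flow can be made simple by wiring all its sources to a new source and all its sinks to a new sink, but the wires may weigh much more than the system. We therefore replace the wires, over and over, by small copies of the system until almost no wire is left.

\begin{lemma}[Wire Replacement]\label{l:cantor}
Suppose a diagonal flow system has ratio greater than $\rho$ and has $c\ge1$ non-simple flows. Then some diagonal flow system has ratio greater than $\rho$ and at most $c-1$ non-simple flows.
\end{lemma}

\begin{proof}
Say $f_1$ is not simple. Write $\partial f_1=b^+-b^-$ in positive and negative parts, and scale all flows so that $\sum_pb^+(p)=\sum_pb^-(p)=1$. Let $v=v_1$ and $B=\max_p\|\varphi(p)\|$.

{\bf Construction:} The new system has one \emph{shared} axis $\mathbf e_i$ and one flow $f_i'$ for each non-simple $f_i$. More axes are added as we go. We describe its map by placing the terminals in Euclidean space. A \emph{wire} is an edge between two terminals that carries only $f_1'$ and whose length is the distance between their positions. Start with a terminal $s$ at $0$, a terminal $t$ at $\mathbf e_1$, and a wire carrying one unit from $s$ to $t$.

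Fix $0<\eps<1/(2B)$. In one round, replace every wire as follows. Suppose it carries $\tau$ units from position $y$ to position $y+z$, and let $\sigma=\eps\|z\|$.
\begin{itemize}
\item Insert a copy of the given system, with lengths multiplied by $\sigma$ and flows multiplied by $\tau$. Its non-simple flows become parts of the corresponding $f'_i$. Each of its simple flows becomes a new flow with a fresh axis.
\item Place its terminal $p$ at $y+z/2+\sigma U\varphi(p)$. Here the isometry $U$ fixes the shared axes and sends the other axes to the fresh ones.
\item Add a wire carrying $\tau b^-(p)$ from the old tail to $p$ whenever $b^-(p)>0$, and a wire carrying $\tau b^+(p)$ from $p$ to the old head whenever $b^+(p)>0$.
\end{itemize}
After any number of rounds, $f_1'$ is a unit $s$-$t$ flow and the flows on fresh axes are simple. A path between terminals splits into wires and paths between terminals of a single copy, so the placement is $1$-Lipschitz. The system is diagonal, since translating a copy does not change its sums $\sum_p\partial f_i(p)\varphi(p)$.

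{\bf Analysis:} Let $L_j=\sum\tau\|z\|$ and $P_j=\sum\tau\langle z,\mathbf e_1\rangle$, summed over the wires after $j$ rounds. Then $L_0=P_0=1$ and $|P_j|\le L_j$. A wire is replaced by wires with vectors $z/2\mp\sigma U\varphi(p)$ and flows $\tau b^\pm(p)$. We use $\sum_p(b^+(p)-b^-(p))U\varphi(p)=v\mathbf e_1$ and the inequality $\|a+u\|\le\|a\|+\langle a,u\rangle/\|a\|+\|u\|^2/(2\|a\|)$ with $a=z/2$. This gives
\[
P_{j+1}=P_j-\eps vL_j,\qquad L_{j+1}\le L_j-\eps vP_j+2\eps^2B^2L_j.
\]
Fix $\theta>0$ and run $J=\lceil\theta/\eps\rceil$ rounds. With constants depending on $\theta,v,B$, we have $L_j=O(1)$ throughout, and so
\[
L_{j+1}\pm P_{j+1}\le(1\mp\eps v)(L_j\pm P_j)+O(\eps^2).
\]
For small $\eps$ this yields $L_J-P_J=O(\eps)$ and $L_J+P_J\le2e^{-v\theta}+O(\eps)$. Thus $L_J$ can be made arbitrarily small, by choosing $\theta$ large and then $\eps$ small.

The sum of $\sigma\tau$ over all copies is $\mu=\eps\sum_{j<J}L_j=(1-P_J)/v$. The new system has value $1+\mu(\val-v)$ and weight $\mu\cdot\wt+L_J$. As $L_J\to0$ we have $\mu\to1/v$, so its ratio tends to $\val/\wt$.
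\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:template}]
Take the complete graph on the finite space of Fact~\ref{f:JL}, with the distances as lengths. The gradients of the extensions of $\varphi$ form an affine space. In the norm $\max_e\|\nabla\psi(e)\|/\ell_e$, its distance from zero is $\rho=\Omega(\sqrt{\log k/\log\log k})$. By duality, there is $f$ with $\sum_e\ell_e\|f(e)\|=1$ and $\sum_e\langle f(e),\nabla\psi(e)\rangle=\rho$ for every extension $\psi$. By \eqref{e:parts}, $f$ is conserved outside $T$ and forms a flow system of ratio $\rho$. Lemma~\ref{l:discrete} gives (a).

For (b), take the disjoint union of $2^n$ copies of this system, one for each $\sigma\in\{\pm1\}^n$, with $\varphi_i$ and $f_i$ both multiplied by $\sigma_i$. The ratio is unchanged, and $\sum_p\partial f_i(p)\varphi_j(p)=0$ for $i\ne j$. Discard the flows and coordinates with $v_i\le0$. The result is diagonal and has ratio at least $\rho$. At most $n$ applications of Lemma~\ref{l:cantor} give a system of simple flows with ratio greater than $\rho/2$. Since $\rho$ can be arbitrarily large, Lemma~\ref{l:discrete} gives (b).
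\end{proof}

\subsection{From Unique Games to Network Design}\label{ss:lift}

We now prove Proposition~\ref{p:lift}. As in~\cite{DKR16}, we sample constraints at random and remove short cycles.

{\bf Parameters:} Let $D$ be a large integer depending on $m$. Put
\[
A=2\alpha m,\qquad\Delta=2mD,\qquad h=30\Delta m^2,\qquad\Lambda=h^h.
\]
Choose $\delta$ small in terms of these, and take $q$ and the game from Fact~\ref{f:UG}. Then choose an integer $\gamma$ large, and finally an integer $K$ large. None of these constants depends on the formula.

{\bf Construction:} Give each variable of degree $d$ a set of $Kd$ \emph{clones}. Let $N$ be the total number of clones, and $M=DN$. A \emph{site} is a pair $(v,u)$ of a non-terminal $v$ of $X$ and a clone $u$. An edge of $X$ is \emph{inner} if it has no terminal end.

For each inner edge $vv'$, sample $M$ independent \emph{links} as follows. Choose a random constraint, a random order of its two variables, and random clones $u,u'$ of them. The link joins $(v,u)$ to $(v',u')$. Note that each of $u,u'$ is uniform over all $N$ clones. Then delete every link that lies on a cycle of at most $\gamma+1$ links or meets a site with more than $\Delta$ links. The graph $G$ consists of $T$ and the following.
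\begin{itemize}
\item[] {\bf Nodes:} Each site $(v,u)$ has a node $(v,u,\sigma)$ for every label $\sigma\in[q]$.
\item[] {\bf Matching edges:} Each remaining link contributes the perfect matching, between the nodes of its two sites, that is given by its constraint.
\item[] {\bf Gates:} For each edge $av$ of $X$ with $a\in T$ and each clone $u$, the site $(v,u)$ has a gate vertex. It is joined to $a$, and to each node of the site, by $D$ parallel edges.
\end{itemize}

{\bf {\sc Yes}-case:} Fix a labeling that satisfies a fraction $\theta\ge1/3$ of the constraints. Let $\theta(u)$ be the satisfied fraction at the variable of clone $u$. Its average over the clones is $\theta$. Let $H$ be induced by the terminals, the gates and the correctly labeled node of each site. Then $|H|\le2mM$.

For an inner edge $e$ at $v$, let $n_e(v,u)$ count the remaining satisfied links of $e$ at the site $(v,u)$, and put
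\[
Z=\frac1M\sum_{(v,u)}\ \sum_{\text{inner }e\ni v}|n_e(v,u)-\theta(u)D|.
\]
Before deletions, each count is binomial with mean $\theta(u)D$, so its expected deviation is at most $\sqrt D$. By Chebyshev's inequality, a link is deleted for high degree with probability at most $2/(mD)$. Given one end of a link, the other end is any specified site with probability at most $1/K$. Counting walks, a link therefore lies on a short cycle with probability at most $\gamma(mD)^\gamma/K$. Hence
\[
\mathbb E[Z]\le\frac{2m}{\sqrt D}+\frac4D+\frac{2m\gamma(mD)^\gamma}K\le\frac1{120m}
\]
for our choice of $D$ and $K$. So $Z\le1/(12m)$ with probability at least $0.9$. Assume this.

It suffices to compare $\SC_H$ and $\SC_X$ on $\xi\in\R^T$ with minimum $0$ and maximum $1$. Let $W=\ene_X^T(\xi)$, which is at least $1/m$. Let $f$ be the gradient of the harmonic extension of $\xi$ in $X$. This flow is conserved outside $T$, and satisfies $|f|\le1$ and $\sum_{a\in T}\partial f(a)\xi(a)=\|f\|^2=W$.

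Define a flow $\hat f$ on $H$. It sends $f(e)/M$ along each matching edge of an inner edge $e$, and $\theta(u)f(e)/M$ along each of the $2D$ edges at the gate for a terminal edge $e$ and clone $u$. Then $\|\hat f\|^2\le2W/M$. We have $\partial\hat f=\theta\,\partial f$ on $T$ and $\partial\hat f=0$ at the gates. By conservation of $f$, the sum of $|\partial\hat f|$ over the nodes is at most $Z$. A minimum energy extension $\psi$ of $\xi$ in $H$ can be taken with values in $[0,1]$, so \eqref{e:parts} gives $\langle\hat f,\nabla\psi\rangle\ge\theta W-Z\ge W/4$. By Cauchy--Schwarz, $\ene_H(\psi)\ge MW/32$, as required.

{\bf {\sc No}-case:} The idea is that a union of large connected sets of nodes has a short description, and so it behaves like a fixed list of labels towards the links not used in that description. For a set $\Pi$ of links, call a set $Y$ of nodes \emph{$\Pi$-connected} if $|Y|\le2AM$, it has at most $\Lambda$ nodes in each site, and the matching edges of the links outside $\Pi$ induce on $Y$ a graph whose components all have at least $\gamma$ nodes.

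\begin{lemma}\label{l:count}
With probability at least $0.9$, for every $\Pi$ and every $\Pi$-connected $Y$, at most $M/(h^2\Lambda)$ links of $\Pi$ have a matching edge inside $Y$.
\end{lemma}

\begin{proof}
Fix $\Pi$ as a set of sample indices, in at most $2^{mM}$ ways, and reveal the other links. Call $Y$ a \emph{candidate} if it satisfies the definition with no links deleted, and each of its sites meets at most $\Delta$ revealed links. Every $\Pi$-connected set is a candidate, and the candidates depend only on the revealed links.

A candidate is determined by one root in each component and by at most $\Delta$ bits per node, which say which neighbors belong to it. There are at most $2AM/\gamma$ roots among at most $2mqM$ nodes. For large $\gamma$ they can be chosen in at most $2^M$ ways. So there are at most $2^{(1+2\Delta A)M}$ candidates.

Fix a candidate $Y$. A link of $\Pi$ for the edge $vv'$ has a matching edge inside $Y$ with probability at most $4\Lambda^2\delta$. Indeed, let each variable independently choose one of $v,v'$, one of its clones, and a random label of $Y$ in the resulting site, if there is one. The expected value of this labeling is at least the probability in question divided by $4\Lambda^2$. The links are independent, so the total failure probability is at most
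\[
2^{mM}\cdot2^{(1+2\Delta A)M}\cdot2^{mM}\,(4\Lambda^2\delta)^{M/(h^2\Lambda)}.
\]
This is below $0.1$ if $\delta$ is small in terms of $m,A,\Delta,h$.
\end{proof}

Assume the conclusion of Lemma~\ref{l:count}.

\begin{lemma}\label{l:forest}
Let $J$ be a set of at most $AM$ matching edges that touches at most $\Lambda$ nodes in each site. Then $J$ can be made a forest by removing at most $(A+1)M/h$ edges.
\end{lemma}

\begin{proof}
Delete from $J$ the edges of the links in $\Pi$, and let $Y(\Pi)$ be the union of the components with at least $\gamma$ nodes. This set is $\Pi$-connected. Call an edge $e\in J$ with link $l$ \emph{marked} if both its ends lie in $Y(\Pi\cup\{l\})$. By Lemma~\ref{l:count}, at most $M/h^2$ marked edges have their link in $\Pi$.

Put each link in $\Pi$ independently with probability $1/h$. Whether $e$ is marked is independent of whether its own link is in $\Pi$. So the expected number of marked edges is at most $M/h$. Remove the marked edges and the edges of links in $\Pi$. For some $\Pi$ this removes at most $(A+1)M/h$ edges.

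Suppose a cycle remains, and let $e$ be an edge on it, with link $l$. A node has at most one edge from each link, so the cycle projects to a non-backtracking closed walk of links. Since no short cycles of links remain, any $\gamma+1$ consecutive links of this walk form a path. Thus, from each end of $e$, the cycle continues for $\gamma$ edges whose links avoid $\Pi\cup\{l\}$. Then $e$ is marked, a contradiction.
\end{proof}

Now let $|H|\le AM$. We construct an extension $\psi$ of $\varphi$ with small energy in $H$. After a translation, $\varphi(T)$ lies in the ball $\mathcal B$ of radius $m$ around $0$.

The \emph{load} of a site is the number of its nodes touched by $H$. The total load is at most $2AM$. So for some $0\le j<h$, the sites with load in $(h^j,h^{j+1}]$ have total load at most $2AM/h$. Call these sites \emph{medium}, those with smaller load \emph{light}, and the others \emph{heavy}. There are at most $2AM/h^{j+1}$ heavy sites. Set $\psi=0$ on the nodes and gates of all medium and heavy sites. On a gate of a light site, set $\psi=\varphi(a)$, where $a$ is the terminal of the gate.

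Apply Lemma~\ref{l:forest} to the matching edges of $H$ between light sites, to get a forest on the nodes of these sites. For each edge of $H$ from such a node to a gate, attach a new leaf to the node and give it the value of the gate. Each resulting tree has a homomorphism to $X$, which sends $(v,u,\sigma)$ to $v$ and each new leaf to its terminal. So the values on the new leaves are $1$-Lipschitz in the tree. Define $\psi$ on the nodes by Fact~\ref{f:tree}, followed by the nearest point projection onto $\mathcal B$.

Every edge of $H$ now has $\|\nabla\psi\|\le C_0$, with the following exceptions:
\begin{itemize}
\item at most $(A+1)M/h$ edges removed by Lemma~\ref{l:forest};
\item at most $\Delta\cdot2AM/h$ matching edges between light and medium sites;
\item at most $\Delta h^j\cdot2AM/h^{j+1}$ matching edges between light and heavy sites;
\item at most $mD\cdot4AM/h$ edges from terminals to gates of medium or heavy sites.
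\end{itemize}
There are at most $7\Delta AM/h$ exceptions, each of energy at most $4m^2$. By the choice of $h$, we get $\ene_H(\psi)\le(C_0^2+1)AM$. This proves Proposition~\ref{p:lift} with $C_1=2(C_0^2+1)$.

\subsection{The Weighted Problem}\label{ss:weighted}

By the conductance of a network we mean $1/\Reff(s,t)$. Theorem~\ref{t:weighted} follows from the next lemma, with budget $1$, large $j$ and small $\eta$.

\begin{lemma}
For every integer $j\ge0$ and every $\eta>0$, there is a polynomial time reduction from SAT to weighted networks of conductance at most $24$ with the following properties.
\begin{itemize}
\item {\sc Yes}: Some subgraph has cost at most $1$ and conductance at least $1$.
\item {\sc No}: For every $b$, every subgraph of cost $b$ has conductance at most $2^{-j}b+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j=0$, use one edge of unit cost and unit resistance. To pass to $j+1$, take the network $G'$ for the parameters $(j,\eta')$ and the game of Fact~\ref{f:UG} for $\delta$, both built from the same formula. We choose $\eta'$ and $\delta$ below. By repeating constraints, assume that their number $n$ is divisible by $3$. For a variable $a$, let $\mu(a)=\deg(a)/n$.

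{\bf Construction:} Join each left variable $a$ to $s$, and each right variable $a$ to $t$, by an edge of cost zero and conductance $18\mu(a)$. For each label $\sigma$, join $a$ to a new vertex $(a,\sigma)$ by a \emph{label edge} of cost $\mu(a)/4$ and resistance zero. For each constraint and each pair of labels satisfying it, put a copy of $G'$ between the two label vertices, with costs and conductances multiplied by $3/n$. The conductance of this network is at most $18$. At the end we multiply all costs by $2/3$ and all conductances by $4/3$.

{\bf {\sc Yes}-case:} Before the rescaling, buy the free edges at $s$ and $t$, the label edges of a good labeling, and the good subgraphs of $G'$ for $n/3$ satisfied constraints. The cost is at most $3/2$. Send $3/n$ units through each of these copies. Their total energy is at most $1$. The free edge at $a$ carries at most $3\mu(a)$, so the free edges on each side have energy at most $1/6$. The resistance is thus at most $4/3$, and the rescaling gives the claim.

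{\bf {\sc No}-case:} Before the rescaling, consider a subgraph of cost $b$. Call a variable heavy if more than $\Lambda$ of its label edges are bought, and light otherwise. The heavy variables have total measure $\mu$ at most $4b/\Lambda$. Give potential $0$ to $s$, to the light left variables and to their bought labels. Give potential $1$ to $t$, to the light right variables and to their bought labels. Give potential $1/2$ to all other variables and labels, and extend optimally inside each copy. Bought label edges have equal potentials at their ends, and the free edges have energy at most $18b/\Lambda$.

At most $2\Lambda n$ copies have potential difference $1/2$. By induction, their energy is at most $(2^{-j}b+6\Lambda\eta')/4$. At most $\Lambda^2\delta n$ copies have potential difference $1$, as one sees by giving each light variable a random bought label. Each of them has energy at most $72/n$. After the rescaling, a subgraph of cost $b$ therefore has conductance at most
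\[
\big(2^{-j-1}+36/\Lambda\big)b+2\Lambda\eta'+96\Lambda^2\delta.
\]
The claim is trivial for $b\ge24\cdot2^{j+1}$. For smaller $b$ it follows by choosing $\Lambda$ large, and then $\eta'$ and $\delta$ small.
\end{proof}

\section{Concluding Remarks}

Effective resistance requirements for many pairs admit polylogarithmic bicriteria approximations, and do not admit constant ones unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Several quantitative questions remain.
\begin{enumerate}
\item Our bounds nearly match for spectral requirements, but not for pairs. Lemma~\ref{l:cantor} creates a very large number of pairs, so the lower bound behind Theorem~\ref{t:hard} grows extremely slowly with $k$. What is the true dependence?
\item With $\mathrm{polylog}(k)\cdot\opt$ edges and no repeated edges, can all requirements be met within a constant factor?
\item For arbitrary costs and resistances, is a polylogarithmic approximation possible even for one pair?
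\end{enumerate}

\end{document}
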